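\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Gin}{\Gamma_{\rm in}}
\newcommand{\Gout}{\Gamma_{\rm out}}
\newcommand{\oH}{{}_0H}
\newcommand{\re}{\mathop{\rm Re}}

\title{\textbf{Boundary measurements determine fractional orders\\
that vary in space and time}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study diffusion equations with several time-fractional derivatives whose
orders and coefficients depend on both position and time. We prove that the
Dirichlet-to-Neumann map on a finite time interval determines the number of
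terms, the orders and the coefficients. The unknown functions are only bounded
and measurable in space, and they belong to a non-quasianalytic Gevrey class in
time. In dimensions three and higher, partial boundary data suffice. The same
conclusion holds for general memory kernels that are not of convolution type.
\end{abstract}

\textbf{Keywords:} variable-order fractional diffusion, time-dependent
coefficients, memory kernel, Dirichlet-to-Neumann map, Carleman estimate.

\section{Introduction}

Throughout, $\Omega\subset\R^d$, $d\ge2$, is a bounded domain with $C^\infty$
boundary and outer unit normal $\nu$. We fix $T>0$ and put
$Q=\Omega\times(0,T)$. Our subject is the problem
\begin{equation}\label{eq}
\left\{
\begin{array}{ll}
\sum_{j=1}^{\ell}p_j(x,t)\,\pa_t^{\alpha_j(x,t)}u=\Delta u+p(x,t)u
 &\mbox{in }Q,\\[2pt]
u(x,0)=0 &\mbox{in }\Omega,\\[2pt]
u=\lambda(t)g(x) &\mbox{on }\pa\Omega\times(0,T),
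\end{array}\right.
\end{equation}
where the Caputo derivative of variable order is
\[
\pa_t^{\alpha(x,t)}u(x,t)=\frac1{\Gamma(1-\alpha(x,t))}
\int_0^t(t-t')^{-\alpha(x,t)}\pa_{t'}u(x,t')\,dt'.
\]

A constant order describes subdiffusion whose trapping mechanism is the same at
all places and times (Metzler and Klafter \cite{MK}). For heterogeneous media
with an evolving structure, orders depending on position and on time have been
proposed (Chechkin, Gorenflo and Sokolov \cite{CGS}, Lorenzo and Hartley
\cite{LH}, Sun, Chen and Chen \cite{SCC}). Such orders cannot be observed
directly and have to be inferred from data.

Li, Imanuvilov and Yamamoto \cite{LIY} cite these models as their motivation.
They proved that boundary data determine $\ell$, constant orders $\alpha_j$, and
coefficients $p_j(x)$, $p(x)$ that do not depend on time. Their proof turns the
equation into a family of Schr\"odinger equations by the Laplace transform. That
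reduction is lost as soon as the medium changes in time, and this is the case
which we treat.

We specify where the data are taken. If $d\ge3$, we fix a point $x_0$ outside
the convex hull of $\overline\Omega$ and relatively open sets
$\Gin,\Gout\subset\pa\Omega$ with
\begin{equation}\label{sets}
\Gin\supset\{x\in\pa\Omega;\ (x-x_0)\cdot\nu\ge0\},\qquad
\Gout\supset\{x\in\pa\Omega;\ (x-x_0)\cdot\nu\le0\}.
\end{equation}
For a strictly convex domain, $\Gout$ can thus be an arbitrarily small
neighbourhood of any boundary point. If $d=2$, we take $\Gin=\Gout=\pa\Omega$.
An \emph{input} is a product $\lambda(t)g(x)$, where $g\in C_0^\infty(\Gin)$ and
$\lambda\in C^\infty[0,T]$ vanishes near $t=0$.

\medskip\noindent
{\bf Inverse problem.} Write $\vec\alpha=(\alpha_1,\dots,\alpha_\ell)$ and let
\[
\Lambda(\ell,\vec\alpha,p_j,p):\ \lambda g\longmapsto
\pa_\nu u|_{\Gout\times(0,T)}
\]
be the Dirichlet-to-Neumann map of (\ref{eq}) on the set of inputs. Does it
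determine the number $\ell$ and the functions $\alpha_j,p_j,p$ in $Q$?

\medskip
For $s>1$, let $G^s$ be the set of real measurable functions $\mathsf b$ on
$\Omega\times[0,T]$ that are smooth in $t$ and satisfy, for some $M\ge1$,
\begin{equation}\label{gevrey}
|\pa_t^n\mathsf b(x,t)|\le M^{n+1}(n!)^s,\qquad n=0,1,2,\dots.
\end{equation}
No regularity in $x$ is required. Given $\overline\alpha\in(0,1)$, the
admissible set is
\[
\mathcal U=\Big\{(\ell,\vec\alpha,p_j,p);\ \alpha_j,p_j,p\in G^s,\quad
0<\inf\alpha_j,\quad\alpha_j\le\overline\alpha,\quad p_j\ge0,\quad
\inf\textstyle\sum_jp_j>0\Big\}.
\]
Finally, we set $\kappa_2=1$ and $\kappa_d=\frac32$ for $d\ge3$.

\begin{thm}[Uniqueness]\label{thm-main}
Let $1<s<\kappa_d/\overline\alpha$, and let $(\ell,\vec\alpha,p_j,p)$ and
$(m,\vec\beta,q_j,q)$ belong to $\mathcal U$. If
$\Lambda(\ell,\vec\alpha,p_j,p)=\Lambda(m,\vec\beta,q_j,q)$, then for almost
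every $(x,t)\in Q$
\begin{equation}\label{concl}
\sum_{j=1}^{\ell}p_j(x,t)\,\delta_{\alpha_j(x,t)}
=\sum_{j=1}^{m}q_j(x,t)\,\delta_{\beta_j(x,t)},\qquad p(x,t)=q(x,t),
\end{equation}
where $\delta_\alpha$ is the unit mass at $\alpha$. In particular, if all
$p_j,q_j$ are positive, $\alpha_1>\dots>\alpha_\ell$ and
$\beta_1>\dots>\beta_m$, then $\ell=m$, $\vec\alpha=\vec\beta$, $p_j=q_j$ and
$p=q$ almost everywhere in $Q$.
\end{thm}

The equation depends only on the quantities in (\ref{concl}), so nothing more
could be determined. Orders may cross, and the number of active terms may change
from point to point. There is no sign condition on $p$. The range of $s$ is
never empty, and for $d\ge3$ it always contains $s=\frac32$. Since $s>1$, the
class $G^s$ contains functions with compact support in time. Hence the theorem
also detects a change of the medium that lasts only for a short while.

The power form of the kernel plays no part in the proof. Extend $u$ by zero to
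$t<0$ and consider the memory operator
\begin{equation}\label{mem}
\M u(x,t)=\int_0^Tk(x,t,r)\big(u(x,t)-u(x,t-r)\big)\,dr+c(x,t)u(x,t).
\end{equation}
For $0<\sigma<1$ we write $\M\in\mathcal K^{s,\sigma}$ if $c\in G^s$, the kernel
$k$ is real, measurable and smooth in $t$, and for some $M\ge1$
\begin{equation}\label{kernel}
k(x,t,r)\ge\frac1{Mr},\qquad
|\pa_t^nk(x,t,r)|\le M^{n+1}(n!)^s\,r^{-1-\sigma},\quad n=0,1,2,\dots,
\end{equation}
on $\Omega\times[0,T]\times(0,T)$. Let $\Lambda(\M)$ be the Dirichlet-to-Neumann
map of the equation $\M u=\Delta u$, with the same inputs and observations as
above.

\begin{thm}[General memory]\label{thm-mem}
Let $1<s<\kappa_d/\sigma$, and let $\M_1,\M_2\in\mathcal K^{s,\sigma}$ have the
kernels $k_1,k_2$. If $\Lambda(\M_1)=\Lambda(\M_2)$, then $\M_1=\M_2$. In
particular, $k_1=k_2$ for almost all $x\in\Omega$ and $0<r<t<T$.
\end{thm}

The unknown is now an arbitrary function of $d+2$ variables, subject only to
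(\ref{kernel}). Two consequences follow. The first adds an unknown diffusion
coefficient, and the second shows that the Gevrey condition is needed only
locally in time.

\begin{cor}\label{cor-gamma}
In (\ref{eq}) replace $\Delta u+pu$ by ${\rm div}(\gamma(x,t)\nabla u)$, and
observe $\gamma\pa_\nu u$ instead of $\pa_\nu u$. Let
$1<s<\kappa_d/\overline\alpha$ and
$(\ell,\vec\alpha,p_j,0),(m,\vec\beta,q_j,0)\in\mathcal U$. Suppose that the
corresponding diffusion coefficients $\gamma_1,\gamma_2$ are defined on
$\Omega\times[-T,T]$, have a positive lower bound, and satisfy (\ref{gevrey})
there together with their $x$-derivatives of order at most two. Suppose also
that $\gamma_1=\gamma_2$ and $\pa_\nu\gamma_1=\pa_\nu\gamma_2$ on
$\pa\Omega\times(0,T)$. If the Dirichlet-to-Neumann maps coincide, then
$\gamma_1=\gamma_2$ in $Q$ and the first identity in (\ref{concl}) holds.
\end{cor}

\begin{cor}\label{cor-local}
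Theorem \ref{thm-main} remains true if membership in $G^s$ is replaced by the
following condition. The orders and coefficients are bounded, are Lipschitz
continuous in $t$ uniformly in $x$, and satisfy (\ref{gevrey}) on every compact
subinterval of a dense open subset of $(0,T)$, with $M$ depending on the
subinterval.
\end{cor}

We turn to earlier work. For time-independent media, \cite{LIY} was followed by
the recovery of a Riemannian metric (Kian, Oksanen, Soccorsi and Yamamoto
\cite{KOSY}) and by results with a single input (Kian, Li, Liu and Yamamoto
\cite{KLLY}). The result closest to ours is due to Kian, Soccorsi and Yamamoto
\cite{KSY}. They determine a single order $\alpha(x)$ and two time-independent
coefficients, using the sets (\ref{sets}) if $d\ge3$ and an arbitrary
subboundary if $d=2$. See also Ikehata and Kian \cite{IK}. An order $\alpha(t)$
in one space dimension was determined by Zheng, Cheng and Wang \cite{ZCW}, and
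a memory kernel of convolution type in a hyperbolic equation by Janno \cite{Ja}.

For unknowns depending on both $x$ and $t$, Jin and Zhou \cite{JZ} recover the
diffusion coefficient of a constant-order equation from observations in all of
$Q$. For the classical heat equation, boundary data determine a time-dependent
potential (Isakov \cite{Is}). They also determine the leading coefficients under
a structural condition on the diffusivity (Feizmohammadi \cite{Fe}). The recent
solutions of the smooth anisotropic Calder\'on problem \cite{OA,CJLT} concern
stationary elliptic equations and do not apply to (\ref{eq}). We know of no
earlier result that determines an order depending on both $x$ and $t$ from
boundary data.

The proof rests on exponentially growing solutions, as in Sylvester and Uhlmann
\cite{SU}. These usually come from a Neumann series $\sum_n(G\M)^n$, where $G$
is a right inverse of $\Delta$ with small norm in a weighted space. Here $\M$ is
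unbounded. On Gevrey functions its $n$-th power can be as large as
$(n!)^{s\sigma}$, and no smallness of $G$ compensates for this. We therefore use
\emph{a different right inverse at each step}, adapted to a weight whose
convexity grows with $n$. The $n$-th inverse has norm $O(n^{-\kappa_d})$, while
each change of the weight costs only a bounded factor. The product of the
inverses gains $(n!)^{-\kappa_d}$, which outweighs the loss. Since the inverses
act on $x$ alone, the solutions satisfy the initial condition exactly.

The remaining tools are known. Shrinking the Gevrey radius along an iteration is
the device of Ovsyannikov \cite{Ov}. Gevrey regularity in time has been combined
with Carleman estimates in unique continuation, for instance by Filippas,
Laurent and L\'eautaud \cite{FLL}. For $d\ge3$, the logarithmic weight and the
amplitudes are those of Kenig, Sj\"ostrand and Uhlmann \cite{KSU}, and the
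passage to a cylinder and the moment argument follow \cite{DKSU,KS}. For $d=2$,
we use the quadratic phase of Bukhgeim \cite{Bu} and average over its critical
point as in \cite{BIY}.

We do not know whether the bound on $s$ is optimal, or whether uniqueness holds
for coefficients that are merely $C^\infty$ in time. We do not treat data on an
arbitrary subboundary. Unlike \cite{LIY}, we also let the profile $\lambda$
vary, since the equation is not invariant under time translations.

Section 2 shows that the Dirichlet-to-Neumann maps are well defined. Section 3
constructs the special solutions, and Section 4 derives the results stated
above.

\section{Forward problem}

Solutions may be complex valued, and we write $L^2=L^2(\Omega)$. For a Hilbert
space $X$, let $\oH^n(X)$ consist of the $u\in H^n(0,T;X)$ with
$\pa_t^ju(0)=0$ for $j<n$. Such functions are extended by zero to $t<0$, and we
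put $S_ru(t)=u(t-r)$.

\begin{lem}\label{lem-form}
Let $(\ell,\vec\alpha,p_j,p)\in\mathcal U$ and $u\in\oH^1(L^2)$. Then
$\sum_jp_j\pa_t^{\alpha_j}u-pu=\M u$, where
\begin{equation}\label{kc}
k=\sum_{j=1}^{\ell}\frac{p_j\,\alpha_j}{\Gamma(1-\alpha_j)}\,r^{-1-\alpha_j},
\qquad c=\sum_{j=1}^{\ell}\frac{p_j\,T^{-\alpha_j}}{\Gamma(1-\alpha_j)}-p .
\end{equation}
Moreover $\M\in\mathcal K^{s,\sigma}$ for every $\sigma\in(\overline\alpha,1)$.
\end{lem}

\begin{proof}
By Fubini's theorem, for almost every $(x,t)$ and with $\alpha=\alpha_j(x,t)$,
\[
\int_0^\infty r^{-\alpha}\,\pa_tu(x,t-r)\,dr
=\alpha\int_0^\infty r^{-1-\alpha}\big(u(x,t)-u(x,t-r)\big)\,dr .
\]
The part $r>T$ on the right equals $T^{-\alpha}u(x,t)$. This gives (\ref{kc}).

The lower bound in (\ref{kernel}) follows from the definition of $\mathcal U$.
For the upper bounds, note that
$\alpha\mapsto\alpha r^{-1-\alpha}/\Gamma(1-\alpha)$ is entire. On the complex
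$(\sigma-\overline\alpha)$-neighbourhood of $[0,\overline\alpha]$ it is bounded
by $Cr^{-1-\sigma}$, uniformly for $0<r<T$. Cauchy's estimates and the formulas
of Fa\`a di Bruno and Leibniz now give (\ref{kernel}), and likewise $c\in G^s$.
\end{proof}

Let $\M\in\mathcal K^{s,\sigma}$. For $\eta\ge0$, denote by $(\cdot,\cdot)_\eta$
and $\|\cdot\|_\eta$ the inner product and the norm of
$L^2(Q;e^{-\eta t}dx\,dt)$. We have
\begin{equation}\label{shift}
\|S_ru\|_\eta\le\|u\|_\eta,\qquad
\|u-S_ru\|_\eta\le r\|\pa_tu\|_\eta\quad\mbox{for }u\in\oH^1(L^2).
\end{equation}
Since $\sigma<1$, the operator $\M:\oH^1(L^2)\to L^2(Q)$ is bounded. Let $\M'$
be given by (\ref{mem}) with $\pa_tk,\pa_tc$ in place of $k,c$. Then
$\pa_t\M u=\M\pa_tu+\M'u$, and by iteration $\M:\oH^{n+1}(L^2)\to\oH^n(L^2)$ is
bounded for every $n\ge1$.

\begin{thm}\label{thm-forward}
For every $F\in\oH^1(L^2)$ the equation $-\Delta w+\M w=F$ has exactly one
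solution $w\in\oH^1(L^2)\cap L^2(0,T;H^2(\Omega)\cap H_0^1(\Omega))$, and
\[
\|w\|_{H^1(0,T;L^2)}+\|w\|_{L^2(0,T;H^2(\Omega))}\le C\|F\|_{H^1(0,T;L^2)}.
\]
Of the upper bounds on $k$ and $c$, only those with $n\le1$ are needed.
\end{thm}

\begin{proof}
Let $\M_\ep$ and $\M_\ep'$ be obtained by restricting the integration in $r$ to
$(\ep,T)$. They are bounded on $L^2(Q)$, and $\M_\ep\to\M$ in the norm of
operators from $\oH^1(L^2)$ to $L^2(Q)$.

We use the inequality $2\re\big((v-S_rv)\overline v\big)\ge|v|^2-|S_rv|^2$,
which is familiar from energy estimates for subdiffusion (cf.\ Zacher
\cite{Za}). As $k\ge0$, for each $r$ we get from (\ref{kernel})
\begin{align*}
2\re\big(k\,(v-S_rv),v\big)_\eta
&\ge\int_Q\Big(k(x,t,r)-e^{-\eta r}k(x,t+r,r)\mathbf 1_{\{t+r<T\}}\Big)
|v|^2e^{-\eta t}dx\,dt\\
&\ge\Big(\frac{1-e^{-\eta r}}{Mr}-M^2r^{-\sigma}\Big)\|v\|_\eta^2 .
\end{align*}
Integration in $r$ gives, for $\ep\le1/\eta<T$,
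\begin{equation}\label{coercive}
\re(\M_\ep v,v)_\eta\ge\Big(\frac{\log(\eta T)}{4M}-C\Big)\|v\|_\eta^2,
\end{equation}
with $C$ independent of $\ep$ and $\eta$. For $v\in\oH^1(L^2)$ we may let
$\ep\to0$. Taking $\eta$ large then proves uniqueness.

For existence put $Jv(t)=\int_0^tv\,dt'$. By (\ref{shift}),
$\|\M_\ep'Jv\|_\eta\le C\|v\|_\eta$ with $C$ independent of $\ep$ and $\eta$.
Fix a large $\eta$. By (\ref{coercive}) and the Lax--Milgram theorem, the
equation
\[
-\Delta v_\ep+\M_\ep v_\ep+\M_\ep'Jv_\ep=\pa_tF
\]
has a solution in $L^2(0,T;H_0^1(\Omega))$ whose norm is at most
$C\|\pa_tF\|_{L^2(Q)}$, uniformly for $\ep\le1/\eta$. Integrating in time, we
find that $w_\ep=Jv_\ep$ satisfies $-\Delta w_\ep+\M_\ep w_\ep=F$. A weak limit
$w$ of $w_\ep$ in $\oH^1(H_0^1(\Omega))$ solves the required equation. Elliptic
regularity gives the bound in $L^2(0,T;H^2(\Omega))$.
\end{proof}

Now take Dirichlet data in $\oH^2(H^{3/2}(\pa\Omega))$, and let $h$ be their
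harmonic extension for each $t$. The unique solution of $\M u=\Delta u$ in
$\oH^1(L^2)\cap L^2(0,T;H^2(\Omega))$ with these data is
\begin{equation}\label{uhw}
u=h+w,\qquad -\Delta w+\M w=-\M h,
\end{equation}
with $w$ from Theorem \ref{thm-forward}. Thus
$\pa_\nu u\in L^2(0,T;H^{1/2}(\pa\Omega))$ depends continuously on the data,
and the Dirichlet-to-Neumann maps of Section 1 are well defined.

We shall also meet solutions that are less regular at the boundary. Let
$H_\Delta=\{u\in L^2;\ \Delta u\in L^2\}$, with the graph norm. There is a
bounded trace operator ${\rm tr}:H_\Delta\to H^{-1/2}(\pa\Omega)$ such that
\begin{equation}\label{green}
\langle{\rm tr}\,u,\pa_\nu w\rangle=\int_\Omega(u\Delta w-w\Delta u)\,dx,
\qquad w\in H^2(\Omega)\cap H_0^1(\Omega)
\end{equation}
(see \cite{BU}). In particular, a harmonic function $h\in L^2$ satisfies
$\|h\|_{L^2}\le C\|{\rm tr}\,h\|_{H^{-1/2}(\pa\Omega)}$.

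\section{Special solutions of the forward problem}

Fix $\M_1,\M_2\in\mathcal K^{s,\sigma}$, and let $M$ be a constant that serves
in (\ref{kernel}) and (\ref{gevrey}) for both. Let $\M$ denote either operator,
and put
\[
\kappa=s\sigma<\kappa_d,\qquad \rho_0=\frac1{2M}.
\]
A smooth function of $t$ is \emph{flat} at a point if all its derivatives,
including the function itself, vanish there. For $v\in C^\infty([0,T];L^2)$ flat
at $T$ and extended by zero to $t>T$, we set
\[
\M^*v=\int_0^T(I-S_r^*)\big(k(\cdot,\cdot,r)v\big)\,dr+cv,
\qquad S_r^*v(t)=v(t+r).
\]
Then $\int_Q(\M w)v=\int_Qw\,\M^*v$ for all $w\in\oH^1(L^2)$. Both $\M$ and
$\M^*$ commute with multiplication by functions of $x$.

For $\rho>0$ and real $\varphi\in L^\infty(\Omega)$ we define
\[
\|u\|_{\rho,\varphi}=\sum_{j=0}^\infty\frac{\rho^j}{(j!)^s}
\|e^{-\varphi}\pa_t^ju\|_{L^2(Q)} .
\]
Let $\mathcal A$ be the set of $a\in C_0^\infty(0,T)$ with
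$\|a\|_{\rho_0,0}<\infty$. It contains all compactly supported Gevrey functions
of any order in $(1,s)$. By mollification, it is therefore dense in
$H_0^1(0,T)$.

\begin{lem}\label{lem-gevrey}
Let $\rho_0/2\le\rho'<\rho\le\rho_0$. If $u$ is flat at $0$, then so is $\M u$,
and
\[
\|\M u\|_{\rho',\varphi}\le C(\rho-\rho')^{-\kappa}\|u\|_{\rho,\varphi},
\]
with $C$ independent of $\rho,\rho'$ and $\varphi$. The same holds for $\M^*$ on
functions that are flat at $T$.
\end{lem}

\begin{proof}
Since $\binom ji(j!)^{-s}\le\big(i!\,(j-i)!\big)^{-s}$, the Leibniz formula and
(\ref{kernel}) give
\[
\|k(\cdot,\cdot,r)u\|_{\rho,\varphi}\le2Mr^{-1-\sigma}\|u\|_{\rho,\varphi},
\qquad\|cu\|_{\rho,\varphi}\le2M\|u\|_{\rho,\varphi}
\]
for all $\rho\le\rho_0$. Next,
\[
\|\pa_tu\|_{\rho',\varphi}\le\sup_{j\ge0}\frac{(j+1)^s}{\rho}
\Big(\frac{\rho'}\rho\Big)^j\,\|u\|_{\rho,\varphi}
\le C(\rho-\rho')^{-s}\|u\|_{\rho,\varphi}.
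\]
On flat functions $S_r$ commutes with $\pa_t$. So (\ref{shift}) yields
\[
\|u-S_ru\|_{\rho',\varphi}\le\min\{2,\,Cr(\rho-\rho')^{-s}\}\,
\|u\|_{\rho,\varphi}.
\]
The claim for $\M$ follows from
$\int_0^\infty r^{-1-\sigma}\min\{2,Cr(\rho-\rho')^{-s}\}\,dr
=C'(\rho-\rho')^{-s\sigma}$. For $\M^*$ the multiplication and the difference
are estimated in the opposite order.
\end{proof}

The next lemma is the main step. It turns harmonic functions into solutions of
the equation with memory.

\begin{lem}\label{lem-series}
Let $\varphi_0,\psi\in L^\infty(\Omega)$ be real, $0\le\psi\le R$, and
$\varphi_n=\varphi_0+n\psi$. Suppose that the linear operators $G_n:L^2\to L^2$,
$n\ge1$, satisfy
\[
\Delta G_nF=F,\qquad
\|e^{-\varphi_n}G_nF\|_{L^2}\le\ep_n\|e^{-\varphi_n}F\|_{L^2}.
\]
For a harmonic $h\in L^2$ and $a\in\mathcal A$, define $u_0=h(x)a(t)$ and
$u_n=G_n\M u_{n-1}$. Then
\begin{equation}\label{series}
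\|u_N\|_{\rho_0/2,\varphi_0}\le C^NN^{\kappa N}\,\ep_1\cdots\ep_N\,
\|u_0\|_{\rho_0,\varphi_0},\qquad N\ge1,
\end{equation}
where $C$ depends only on $R,M,s,\sigma$. If the right-hand side is summable in
$N$, then $u=\sum_{n\ge0}u_n$ converges in $C^\infty([0,T];H_\Delta)$, is flat
at $0$, and satisfies $\Delta u=\M u$. The same holds with $\M^*$ in place of
$\M$ and flatness at $T$.
\end{lem}

\begin{proof}
Fix $N$ and put $\rho_n=\rho_0(1-\frac n{2N})$ for $0\le n\le N$. The operator
$G_n$ acts only on $x$, so it commutes with $\pa_t$ and preserves flatness. By
Lemma \ref{lem-gevrey} and $\varphi_n\ge\varphi_{n-1}$,
\[
\|u_n\|_{\rho_n,\varphi_n}\le\ep_n\|\M u_{n-1}\|_{\rho_n,\varphi_{n-1}}
\le CN^\kappa\ep_n\|u_{n-1}\|_{\rho_{n-1},\varphi_{n-1}},\qquad1\le n\le N.
\]
We multiply these inequalities and use
$\|u_N\|_{\rho_0/2,\varphi_0}\le e^{NR}\|u_N\|_{\rho_N,\varphi_N}$. This gives
(\ref{series}).

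If the bounds are summable, the series converges in $\oH^j(L^2)$ for every $j$.
Since
\[
\Delta\sum_{n\le N}u_n=\M\sum_{n<N}u_n,
\]
the Laplacians of the partial sums converge in these spaces too, and their limit
is $\M u$. The proof for $\M^*$ is the same.
\end{proof}

We call $(u,v)$ an \emph{admissible pair} if the following hold:
\begin{itemize}
\item $u,v\in C^\infty([0,T];H_\Delta)$, $u$ is flat at $0$ and $v$ is flat at
$T$;
\item $\Delta u=\M_1u$ and $\Delta v=\M_2^*v$;
\item ${\rm tr}\,u(t)$ and ${\rm tr}\,v(t)$ are supported in compact subsets of
$\Gin$ and $\Gout$, respectively, which do not depend on $t$.
\end{itemize}

\medskip\noindent
{\bf The case $d\ge3$.} After a rigid motion, $x_0=0$ and $x_d>0$ on
$\overline\Omega$. Choose a sign and put
\[
y=\pm\log|x|+c_0,\qquad
\Sigma=\{x\in\pa\Omega;\ \pa_\nu y<0\}=\{x\in\pa\Omega;\ \pm\,x\cdot\nu<0\},
\]
where the constant $c_0$ is such that $y\ge1$ on $\overline\Omega$. The following
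lemma is a version of the construction in \cite{KSU} in which the convexity $n$
of the weight may be arbitrarily large compared with $\tau$.

\begin{lem}\label{lem-carleman}
Let $K\subset\Sigma$ be compact, $\tau,n\ge1$, and
$\varphi=\tau y+\frac n2y^2$. There is a linear map $(F,g)\mapsto u$ from
$L^2\times L^2(K)$ to $H_\Delta$ such that $\Delta u=F$,
${\rm tr}\,u=\mathbf 1_Kg$ on $\Sigma$, and
\[
\|e^{-\varphi}u\|_{L^2}\le\frac C{\sqrt n\,(\tau+n)}\|e^{-\varphi}F\|_{L^2}
+\frac C{\sqrt{\tau+n}}\|e^{-\varphi}g\|_{L^2(K)},
\]
with $C$ independent of $\tau$ and $n$.
\end{lem}

\begin{proof}
Let $\mathcal D$ be the space of $w\in H^2(\Omega)\cap H_0^1(\Omega)$ with
$\pa_\nu w=0$ on $\pa\Omega\setminus\Sigma$. We claim that
\begin{equation}\label{carleman}
n(\tau+n)^2\|e^\varphi w\|_{L^2}^2
+(\tau+n)\|e^\varphi\pa_\nu w\|_{L^2(K)}^2
\le C\|e^\varphi\Delta w\|_{L^2}^2,\qquad w\in\mathcal D.
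\end{equation}

Use $(y,x/|x|)$ as coordinates, and regard $\Omega$ as a domain in the cylinder
$\R\times S^{d-1}$ with the product metric. This metric is conformal to the
Euclidean one, so $\Sigma$ is unchanged and the norms are equivalent. With
$\mu=\frac{d-2}2$ and $W=e^\varphi|x|^\mu w$, we have
$e^\varphi|x|^{\mu+2}\Delta w=P_1W+P_2W$, where
\[
P_1=\pa_y^2+\Delta_{S^{d-1}}+(\varphi')^2-\mu^2,\qquad
P_2=-2\varphi'\pa_y-n,\qquad\varphi'=\tau+ny .
\]
Since $W=0$ on $\pa\Omega$, integration by parts in the product metric gives
\begin{gather*}
2\re\big((\pa_y^2+\Delta_{S^{d-1}})W,P_2W\big)
=4n\|\pa_yW\|^2-2\int_{\pa\Omega}\varphi'\,\pa_\nu y\,|\pa_\nu W|^2,\\
2\re\big(((\varphi')^2-\mu^2)W,P_2W\big)=4n\|\varphi'W\|^2 .
\end{gather*}
We add these identities and use $\|P_1W+P_2W\|^2\ge2\re(P_1W,P_2W)$. Here
$\varphi'\ge\tau+n$. The boundary integrand vanishes outside $\Sigma$, and
$-\pa_\nu y$ is positive on $\Sigma$ and bounded away from zero on $K$. This
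proves (\ref{carleman}).

By (\ref{carleman}), the functional
$\Delta w\mapsto\int_\Omega Fw\,dx+\int_Kg\,\pa_\nu w\,dS$ is well defined on
$\Delta\mathcal D$ and bounded for the norm $\|e^\varphi\Delta w\|_{L^2}$. Its
norm is at most the right-hand side of the asserted estimate. Extend it by
continuity, and then by zero on the orthogonal complement. The Riesz theorem
gives a function $u$, linear in $(F,g)$, that satisfies the estimate and
\[
\int_\Omega u\Delta w\,dx=\int_\Omega Fw\,dx+\int_Kg\,\pa_\nu w\,dS,
\qquad w\in\mathcal D.
\]
Taking $w\in C_0^\infty(\Omega)$ shows that $\Delta u=F$. As $\pa_\nu w$ can be
any element of $C_0^\infty(\Sigma)$, formula (\ref{green}) identifies the trace
on $\Sigma$.
\end{proof}

For a unit vector $\omega\in\R^{d-1}\times\{0\}$ put
\[
x^\perp=x-(\omega\cdot x)\omega,\qquad z=\omega\cdot x+i|x^\perp| .
\]
On $\overline\Omega$ we have ${\rm Im}\,z\ge x_d>0$ and $|z|=|x|$. Powers and
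logarithms of $z$ are principal values. An \emph{amplitude} is a function
\[
A=|x^\perp|^{-\frac{d-2}2}\,\Theta(z)\,B(x^\perp/|x^\perp|),
\]
where $\Theta$ is holomorphic in the upper half-plane and $B$ is smooth on the
open hemisphere on which the last coordinate is positive.

In cylindrical coordinates about the axis $\R\omega$, conjugation by
$|x^\perp|^{-(d-2)/2}$ turns $\Delta$ into the sum of $4\pa_z\pa_{\overline z}$
and $|x^\perp|^{-2}$ times an operator in the angular variables. Consequently
\begin{equation}\label{ampl}
\Delta(z^{\pm\tau}A)=z^{\pm\tau}\Delta A .
\end{equation}

\begin{prop}\label{prop-3d}
Let $d\ge3$, let $A_+,A_-$ be amplitudes, and let $a,b\in\mathcal A$. For all
large $\tau$ there is an admissible pair $(u,v)$ such that
$z^{-\tau}u\to A_+a$ and $z^\tau v\to A_-b$ in $H^1(0,T;L^2)$ as
$\tau\to\infty$.
\end{prop}

\begin{proof}
We construct $u$ using the upper sign. By (\ref{sets}), the compact set
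$\pa\Omega\setminus\Gin$ lies in $\Sigma$. Choose a compact $K\subset\Sigma$
that contains it in its relative interior. Note that $|z^\tau|$ and
$e^{\tau y}$ differ by a constant factor.

Apply Lemma \ref{lem-carleman} with $n=1$, $F=z^\tau\Delta A_+$ and
$g=z^\tau A_+$, and subtract the resulting function from $z^\tau A_+$. By
(\ref{ampl}) we obtain a harmonic function $h$ whose trace vanishes in the
interior of $K$ and which satisfies
\[
\|z^{-\tau}h-A_+\|_{L^2}\le C\tau^{-1/2}.
\]

Next use Lemma \ref{lem-series} for $\M_1$, with $\varphi_0=\tau y$ and
$\psi=y^2/2$. For $G_n$ take the operators of Lemma \ref{lem-carleman} with
$g=0$. Put $\theta=\min\{1,\frac32-\kappa\}>0$. Since
$\tau+n\ge\tau^\theta n^{1-\theta}$ and $\frac32-\theta\ge\kappa$, we may take
$\ep_n=C\tau^{-\theta}n^{-\kappa}$. As $N^N\le e^NN!$, inequality (\ref{series})
becomes
\[
\|z^{-\tau}u_N\|_{\rho_0/2,0}\le(C\tau^{-\theta})^N\,
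\|z^{-\tau}ha\|_{\rho_0,0},
\]
with $C$ independent of $\tau$ and $N$. For large $\tau$ the series converges,
and its sum satisfies $\|z^{-\tau}(u-ha)\|_{\rho_0/2,0}\le C\tau^{-\theta}$.
Every $u_n$ has zero trace in the interior of $K$. Hence the trace of $u$ is
supported in a fixed compact subset of $\Gin$.

The function $v$ is constructed in the same way from the lower sign, $\M_2^*$
and $\Gout$.
\end{proof}

\medskip\noindent
{\bf The case $d=2$.} Now write $z=x_1+ix_2$, $\pa=\pa_z$ and
$\overline\pa=\pa_{\overline z}$. For $\zeta=\zeta_1+i\zeta_2\in\Omega$ and
$\tau\ge2$ put
\[
\Phi=\tau(z-\zeta)^2,\qquad
E=e^{\Phi-\overline\Phi}=e^{4i\tau(x_1-\zeta_1)(x_2-\zeta_2)} .
\]
Let $D$ be an open disc containing $\overline\Omega$, and let
$\chi\in C_0^\infty(D)$ equal $1$ on $\overline\Omega$. The Cauchy transforms
$\pa^{-1}$ and $\overline\pa^{-1}$ are the convolutions with
$1/(\pi\overline z)$ and $1/(\pi z)$. They are bounded from $L^2(D)$ to
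$H^1(D)$. For $F\in L^2(\Omega)$, extended by zero, define
\[
R_+F=\tfrac14\overline\pa^{-1}\big(\chi\overline E\,\pa^{-1}(EF)\big),\qquad
R_-F=\tfrac14\pa^{-1}\big(\chi\overline E\,\overline\pa^{-1}(EF)\big).
\]
Using $\Delta=4\pa\overline\pa$, one checks that in $\Omega$
\begin{equation}\label{buk}
\Delta(e^\Phi R_+F)=e^\Phi F,\qquad
\Delta(e^{-\overline\Phi}R_-F)=e^{-\overline\Phi}F .
\end{equation}

\begin{lem}\label{lem-2d}
For $F,F'\in L^2$, with $C$ independent of $\tau$ and $\zeta$,
\begin{gather}
\|R_\pm F\|_{L^2}\le C\tau^{-7/8}\|F\|_{L^2},\label{R1}\\
\int_\Omega\Big|\int_\Omega E\,(R_\pm F)F'\,dx\Big|\,d\zeta_1d\zeta_2
\le C\tau^{-2}\log\tau\,\|F\|_{L^2}\|F'\|_{L^2}.\label{R2}
\end{gather}
\end{lem}

\begin{proof}
It suffices to treat $R_+$. Let $U\in W^{1,8/5}(\R^2)\subset L^8(\R^2)$ be
supported in $D$. We first show that
\begin{equation}\label{osc}
\Big|\int\overline E\,U\,dx\Big|\le C\tau^{-7/8}\|U\|_{W^{1,8/5}} .
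\end{equation}
Split the integral by a smooth cutoff at $|z-\zeta|\sim\tau^{-1/2}$. By
H\"older's inequality, the inner part is at most $C\tau^{-7/8}\|U\|_{L^8}$. In
the outer part we use $\pa\overline E=-2\tau(z-\zeta)\overline E$ and integrate
by parts. This gives the bound
\[
\frac C\tau\int_{|z-\zeta|>\tau^{-1/2}}
\Big(\frac{|\nabla U|}{|z-\zeta|}+\frac{|U|}{|z-\zeta|^2}\Big)dx
\le\frac C\tau\,\tau^{1/8}\big(\|\nabla U\|_{L^{8/5}}+\|U\|_{L^8}\big),
\]
and (\ref{osc}) follows.

Since the Cauchy kernel is odd,
\begin{equation}\label{transp}
\int_\Omega(R_+F)F'\,dx
=-\frac14\int\overline E\,\chi\,\pa^{-1}(EF)\,\overline\pa^{-1}F'\,dx .
\end{equation}
A product of two functions in $H^1(D)$ belongs to $W^{1,8/5}(D)$. So
(\ref{osc}) gives (\ref{R1}).

For (\ref{R2}), replace $F'$ by $EF'$ in (\ref{transp}). By duality, the Cauchy
transforms of a function supported in $\overline\Omega$ are bounded in $L^2(D)$
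by its norm in $H^{-1}(\R^2)$. Hence the inner integral in (\ref{R2}) is at most
$C\|EF\|_{H^{-1}}\|EF'\|_{H^{-1}}$. Up to a constant of modulus one, $E$ is the
product of $E_0=e^{4i\tau x_1x_2}$ and $e^{-4i\tau(\zeta_2x_1+\zeta_1x_2)}$.
Therefore
\begin{align*}
\int_\Omega\|EF\|_{H^{-1}}^2\,d\zeta_1d\zeta_2
&\le C\int_{\R^2}|\widehat{E_0F}(\xi)|^2\int_\Omega
\frac{d\zeta_1d\zeta_2}{1+|\xi-4\tau(\zeta_2,\zeta_1)|^2}\,d\xi\\
&\le C\tau^{-2}\log\tau\,\|F\|_{L^2}^2 .
\end{align*}
The Cauchy--Schwarz inequality in $\zeta$ completes the proof.
\end{proof}

\begin{prop}\label{prop-2d}
Let $d=2$ and $a,b\in\mathcal A$. For all $\tau\ge2$ and $\zeta\in\Omega$ there
is an admissible pair
\[
u=e^\Phi(a+R_+\M_1a+r_+),\qquad v=e^{-\overline\Phi}(b+R_-\M_2^*b+r_-).
\]
In $H^1(0,T;L^2)$, the terms $R_+\M_1a$ and $R_-\M_2^*b$ are $O(\tau^{-7/8})$
and the remainders $r_\pm$ are $O(\tau^{-7/4})$, uniformly in $\zeta$.
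\end{prop}

\begin{proof}
We apply Lemma \ref{lem-series} with $h=e^\Phi$, $\varphi_0=\re\Phi$ and
$\psi=|x|^2$. For $n=1,2$ take $G_n=e^\Phi R_+e^{-\Phi}$. By (\ref{buk}) and
(\ref{R1}), we may take $\ep_1=\ep_2=C\tau^{-7/8}$.

For $n\ge3$ we use the basic estimate of H\"ormander \cite{Ho}. The operator
$P=\overline\pa-\overline\pa\varphi_n$ satisfies
$[P^*,P]=\frac12\Delta\varphi_n=2n$. Thus, for $w\in C_0^\infty(\Omega)$,
\[
\|e^{\varphi_n}\overline\pa w\|_{L^2}^2\ge2n\|e^{\varphi_n}w\|_{L^2}^2,
\]
and the same holds for $\pa w$. It follows that
$\|e^{\varphi_n}\Delta w\|_{L^2}\ge8n\|e^{\varphi_n}w\|_{L^2}$. The duality
argument of Lemma \ref{lem-carleman} gives a right inverse $G_n$ with
$\ep_n=1/(8n)$.

Now (\ref{series}) bounds $e^{-\Phi}u_1=R_+\M_1a$ by $C\tau^{-7/8}$, and it
gives
\[
\|e^{-\Phi}u_N\|_{\rho_0/2,0}\le\tau^{-7/4}\,\frac{C^NN^{\kappa N}}{N!},
\qquad N\ge2 .
\]
These bounds are summable because $\kappa<1$. This produces $u$. For $v$, start
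from $h=e^{-\overline\Phi}$ and $\varphi_0=-\re\Phi$, and use $R_-$ and
$\M_2^*$. There is no condition on the traces, since $\Gin=\Gout=\pa\Omega$.
\end{proof}

\section{Uniqueness for the inverse boundary value problem}

We prove Theorem \ref{thm-mem} first and deduce the other statements from it.

\begin{proof}[Proof of Theorem \ref{thm-mem}]
Put $\N=\M_1-\M_2$ and $\N^*=\M_1^*-\M_2^*$.

\smallskip\noindent
\emph{Step 1. Every admissible pair satisfies}
\begin{equation}\label{identity}
\int_Q(\N u)\,v\,dx\,dt=0 .
\end{equation}
For $h\in\oH^2(L^2)$ that is harmonic in $x$, let $W_ih$ be the solution from
Theorem \ref{thm-forward} of $-\Delta w+\M_iw=-\M_ih$. The map
\[
{\rm tr}\,h\longmapsto\pa_\nu(W_2h-W_1h)|_{\Gout\times(0,T)}
\]
is bounded from $\oH^2(H^{-1/2}(\pa\Omega))$ to $L^2(\Gout\times(0,T))$. By
(\ref{uhw}) and the hypothesis, it vanishes on all inputs. An element of
$\oH^2(H^{-1/2}(\pa\Omega))$ supported in a fixed compact subset of $\Gin$ is a
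limit of finite sums of inputs. So the map vanishes on such elements as well.

Given an admissible pair, let $w_1(t)\in H^2(\Omega)\cap H_0^1(\Omega)$ solve
$\Delta w_1=\Delta u$, and put $h=u-w_1$. Both functions are smooth in $t$ and
flat at $0$. The function $h$ is harmonic and has the same trace as $u$, and
$w_1=W_1h$ by uniqueness. Hence $w=W_2h-W_1h$ satisfies
\[
-\Delta w+\M_2w=\N u,\qquad w|_{\pa\Omega}=0,\qquad
\pa_\nu w|_{\Gout\times(0,T)}=0 .
\]
Multiply the equation by $v$ and use (\ref{green}). We obtain
\[
\int_Q(\N u)v=\int_Qw\,(-\Delta v+\M_2^*v)
-\int_0^T\langle{\rm tr}\,v,\pa_\nu w\rangle\,dt=0,
\]
because ${\rm tr}\,v$ is supported in a compact subset of $\Gout$.

\smallskip
In the next two steps we fix $a,b\in\mathcal A$ and show that the bounded
function
\[
f(x)=\int_0^T(\N a)(x,t)\,b(t)\,dt
\]
vanishes almost everywhere in $\Omega$. We extend $f$ by zero outside $\Omega$.

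\smallskip\noindent
\emph{Step 2. The case $d\ge3$.} Insert the pair from Proposition
\ref{prop-3d} into (\ref{identity}) and let $\tau\to\infty$. The powers
$z^{\pm\tau}$ cancel, and $\N:\oH^1(L^2)\to L^2(Q)$ is bounded. So
$\int_\Omega fA_+A_-\,dx=0$ for all amplitudes $A_\pm$.

Write $x=(x',x_d)$. Given $\xi\in\R^{d-1}$, choose $\omega$ orthogonal to $\xi$,
which is possible since $d\ge3$. Then $x_d/|x^\perp|$ and $\xi\cdot x'/x_d$
depend only on $x^\perp/|x^\perp|$. For $n=0,1,2,\dots$ we may therefore take
\[
A_-=|x^\perp|^{-\frac{d-2}2},\qquad
A_+=|x^\perp|^{-\frac{d-2}2}(\log z)^n
\Big(\frac{|x^\perp|}{x_d}\Big)^{d-2}e^{-i\xi\cdot x'/x_d}.
\]
Substitute $x=x_d(X,1)$ with $X\in\R^{d-1}$. Since $z$ is homogeneous of degree
one, we get
\begin{equation}\label{moments}
\int_{\R^{d-1}}\int_0^\infty f(x_dX,x_d)\big(\log x_d+\log z(X,1)\big)^n
e^{-i\xi\cdot X}\,x_d\,dx_d\,dX=0 .
\end{equation}

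Consider the bounded, compactly supported functions
\[
f_n(X)=\int_0^\infty f(x_dX,x_d)(\log x_d)^n\,x_d\,dx_d .
\]
Suppose that $f_j=0$ for all $j<n$, which is no condition if $n=0$. By the
binomial formula, (\ref{moments}) then reduces to $\widehat{f_n}(\xi)=0$. As
$\xi$ is arbitrary, $f_n=0$. By induction all $f_n$ vanish. For almost every
$X$, the function $x_d\mapsto x_df(x_dX,x_d)$ is thus orthogonal to all
polynomials in $\log x_d$. It has compact support in $(0,\infty)$, so the
Weierstrass theorem gives $f=0$.

\smallskip\noindent
\emph{Step 3. The case $d=2$.} Insert the pair from Proposition \ref{prop-2d}
into (\ref{identity}). Uniformly in $\zeta\in\Omega$, we find
\[
\int_\Omega Ef\,dx=-\int_QE\,(R_+\M_1a)\,\N^*b
-\int_QE\,(R_-\M_2^*b)\,\N a+O(\tau^{-7/4}).
\]
The functions $\M_1a$, $\N^*b$, $\M_2^*b$ and $\N a$ belong to $L^2(Q)$ and do
not depend on $\tau$ or $\zeta$. We apply (\ref{R2}) for each $t$ and integrate
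in $t$. It follows that
\[
I_\tau(\zeta)=\frac{2\tau}\pi\int_\Omega Ef\,dx\qquad\mbox{satisfies}\qquad
\|I_\tau\|_{L^1(\Omega)}\le C\big(\tau^{-1}\log\tau+\tau^{-3/4}\big).
\]
On the other hand, $I_\tau$ is the convolution of $f$ with
$\frac{2\tau}\pi e^{4i\tau x_1x_2}$, whose Fourier transform is
$e^{-i\xi_1\xi_2/(4\tau)}$. By Plancherel's theorem and dominated convergence,
$I_\tau\to f$ in $L^2(\R^2)$ as $\tau\to\infty$. Hence $f=0$.

\smallskip\noindent
\emph{Step 4. Conclusion.} Let $a$ and $b$ run through a countable subset of
$\mathcal A$ that is dense in $H_0^1(0,T)$. For almost every $x$, the operator
$a\mapsto(\N a)(x,\cdot)$ is bounded from $H_0^1(0,T)$ to $L^2(0,T)$. By Steps 2
and 3 it is zero. If $a\in C_0^\infty(0,t_1)$, then for $t>t_1$
\[
0=(\N a)(x,t)=-\int_0^{t_1}(k_1-k_2)(x,t,t-t')\,a(t')\,dt' .
\]
Letting $t_1$ run through the rational numbers in $(0,T)$, we get $k_1=k_2$
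almost everywhere for $0<r<t$. By (\ref{mem}), $\N$ is then the multiplication
by $c_1-c_2+\int_t^T(k_1-k_2)\,dr$. Since $\N a=0$ for all $a\in H_0^1(0,T)$,
this function vanishes too. Thus $\M_1=\M_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Choose $\sigma\in(\overline\alpha,1)$ with $s\sigma<\kappa_d$. By Lemma
\ref{lem-form} and Theorem \ref{thm-mem}, the two memory operators coincide. So
for almost every $(x,t)$ and all $r\in(0,t)$,
\[
\sum_{j=1}^{\ell}\frac{p_j\alpha_j}{\Gamma(1-\alpha_j)}\,r^{-1-\alpha_j}
=\sum_{j=1}^{m}\frac{q_j\beta_j}{\Gamma(1-\beta_j)}\,r^{-1-\beta_j}.
\]
Distinct powers of $r$ are linearly independent on every interval, and
$\alpha/\Gamma(1-\alpha)>0$ for $0<\alpha<1$. This gives the first identity in
(\ref{concl}). The fractional terms of the two equations are therefore equal,
and $\M_1=\M_2$ yields $p=q$. The last assertion follows by comparing the atoms
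of the two measures.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-gamma}]
Let $D_1=\sum_jp_j\pa_t^{\alpha_j}$ and $D_2=\sum_jq_j\pa_t^{\beta_j}$, and let
$(k_i,c_i)$ be the corresponding functions (\ref{kc}). Put
$e_i=\gamma_i^{-1/2}$. The substitution $u=e_iU$ turns
$D_iu={\rm div}(\gamma_i\nabla u)$ into $\widetilde\M_iU=\Delta U$, where
\[
\widetilde\M_iU=e_iD_i(e_iU)+e_i(\Delta e_i^{-1})U .
\]
Suppressing $x$, we see that this operator has the form (\ref{mem}) with
\begin{align*}
\widetilde k_i(t,r)&=e_i(t)\,e_i(t-r)\,k_i(t,r),\\
\widetilde c_i(t)&=e_i(t)\int_0^Tk_i(t,r)\big(e_i(t)-e_i(t-r)\big)\,dr
+c_ie_i^2+e_i\Delta e_i^{-1}.
\end{align*}
The difference $e_i(t)-e_i(t-r)$ satisfies the bounds (\ref{gevrey}) with an
extra factor $r$. Hence $\widetilde\M_i\in\mathcal K^{s,\sigma}$ for every
$\sigma\in(\overline\alpha,1)$. In particular, the forward problem is well posed
by Section 2.

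By linearity and continuity, the equality of the given Dirichlet-to-Neumann maps
extends to the Dirichlet data $e_1\lambda g=e_2\lambda g$, where $\lambda g$ is
an input. Since $\gamma_1$ and $\gamma_2$ agree to first order on the boundary,
we get $\Lambda(\widetilde\M_1)=\Lambda(\widetilde\M_2)$. Theorem \ref{thm-mem}
gives $\widetilde\M_1=\widetilde\M_2$.

Put $\phi=(\gamma_2/\gamma_1)^{1/2}$. For almost every $(x,t)$ we have shown
that
\[
k_2(t,r)=\phi(t)\,\phi(t-r)\,k_1(t,r),\qquad0<r<t .
\]
Thus $k_2(t,r)-\phi(t)^2k_1(t,r)=O(r^{-\overline\alpha})$ as $r\to0$. The
left-hand side is a finite linear combination of powers $r^{-1-\alpha}$ with
$\alpha>0$, so it vanishes identically. As $k_1>0$, it follows that
$\phi(t-r)=\phi(t)$. Hence $\phi$ does not depend on $t\in(0,T)$, and
$D_2=\phi^2D_1$.

Consequently $e_2D_2e_2=e_1D_1e_1$, and $\widetilde\M_1=\widetilde\M_2$ reduces
to $e_1\Delta e_1^{-1}=e_2\Delta e_2^{-1}$. This is the equation
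${\rm div}(\gamma_1\nabla\phi)=0$. Since $\phi=1$ on $\pa\Omega$, we conclude
that $\phi=1$. So $\gamma_1=\gamma_2$ and $k_1=k_2$, and the latter gives the
first identity in (\ref{concl}) as before.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-local}]
Section 2 needs only one bounded time derivative of the orders and coefficients
to define the Dirichlet-to-Neumann maps. Let $[t_1,t_2]$ be an interval on which
both sets of unknowns satisfy (\ref{gevrey}). Extend an input on $[t_1,t_2]$ by
zero to $t<t_1$ and smoothly to $t>t_2$. By uniqueness, the solution of
(\ref{eq}) vanishes for $t\le t_1$. On $(t_1,t_2)$ it therefore solves the same
problem with initial time $t_1$.

So the Dirichlet-to-Neumann maps for the interval $(t_1,t_2)$ coincide, and
Theorem \ref{thm-main} gives (\ref{concl}) there. Countably many such intervals
cover a dense subset of $(0,T)$. Both sides of each identity in (\ref{concl})
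are continuous in $t$, weakly in the case of the measures. Hence (\ref{concl})
holds almost everywhere in $Q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BIY} E. Bl{\aa}sten, O. Yu. Imanuvilov and M. Yamamoto, Stability and
uniqueness for a two-dimensional inverse boundary value problem for less regular
potentials, Inverse Probl. Imaging 9 (2015), 709--723.

\bibitem{Bu} A. L. Bukhgeim, Recovering a potential from Cauchy data in the
two-dimensional case, J. Inverse Ill-Posed Probl. 16 (2008), 19--33.

\bibitem{BU} A. L. Bukhgeim and G. Uhlmann, Recovering a potential from partial
Cauchy data, Comm. Partial Differential Equations 27 (2002), 653--668.

\bibitem{CGS} A. V. Chechkin, R. Gorenflo and I. M. Sokolov, Fractional
diffusion in inhomogeneous media, J. Phys. A 38 (2005), L679--L684.

\bibitem{CJLT} L. Chen, Y. Jiang, H. Liu and L. Tao, Determining Schr\"odinger
potentials on Riemannian manifolds, arXiv:2609.18711.

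\bibitem{DKSU} D. Dos Santos Ferreira, C. E. Kenig, M. Salo and G. Uhlmann,
Limiting Carleman weights and anisotropic inverse problems, Invent. Math. 178
(2009), 119--171.

\bibitem{Fe} A. Feizmohammadi, An inverse boundary value problem for isotropic
nonautonomous heat flows, Math. Ann. 388 (2024), 1569--1607.

\bibitem{FLL} S. Filippas, C. Laurent and M. L\'eautaud, Unique continuation for
Schr\"odinger operators with partially Gevrey coefficients, Commun. Amer. Math.
Soc. 5 (2025).

\bibitem{Ho} L. H\"ormander, $L^2$ estimates and existence theorems for the
$\overline\partial$ operator, Acta Math. 113 (1965), 89--152.

\bibitem{IK} M. Ikehata and Y. Kian, The enclosure method for the detection of
variable order in fractional diffusion equations, arXiv:2202.02726.

\bibitem{Is} V. Isakov, Completeness of products of solutions and some inverse
problems for PDE, J. Differential Equations 92 (1991), 305--316.

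\bibitem{Ja} J. Janno, Recovering a time- and space-dependent kernel in a
hyperbolic integro-differential equation from a restricted Dirichlet-to-Neumann
operator, Electron. J. Differential Equations 2004, No. 67, 1--16.

\bibitem{JZ} B. Jin and Z. Zhou, Recovery of a space-time dependent diffusion
coefficient in subdiffusion: stability, approximation and error analysis,
arXiv:2109.06789.

\bibitem{KS} C. E. Kenig and M. Salo, The Calder\'on problem with partial data
on manifolds and applications, Anal. PDE 6 (2013), 2003--2048.

\bibitem{KSU} C. E. Kenig, J. Sj\"ostrand and G. Uhlmann, The Calder\'on problem
with partial data, Ann. of Math. 165 (2007), 567--591.

\bibitem{KLLY} Y. Kian, Z. Li, Y. Liu and M. Yamamoto, The uniqueness of inverse
problems for a fractional equation with a single measurement, Math. Ann. 380
(2021), 1465--1495.

\bibitem{KOSY} Y. Kian, L. Oksanen, E. Soccorsi and M. Yamamoto, Global
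uniqueness in an inverse problem for time fractional diffusion equations,
J. Differential Equations 264 (2018), 1146--1170.

\bibitem{KSY} Y. Kian, E. Soccorsi and M. Yamamoto, On time-fractional diffusion
equations with space-dependent variable order, Ann. Henri Poincar\'e 19 (2018),
3855--3881.

\bibitem{LIY} Z. Li, O. Yu. Imanuvilov and M. Yamamoto, Uniqueness in inverse
boundary value problems for fractional diffusion equations, Inverse Problems 32
(2016), 015004; arXiv:1404.7024.

\bibitem{LH} C. F. Lorenzo and T. T. Hartley, Variable order and distributed
order fractional operators, Nonlinear Dynam. 29 (2002), 57--98.

\bibitem{MK} R. Metzler and J. Klafter, The random walk's guide to anomalous
diffusion: a fractional dynamics approach, Phys. Rep. 339 (2000), 1--77.

\bibitem{OA} OpenAI, Smooth anisotropic uniqueness in the Calder\'on problem
from one boundary patch, preprint, 2026, github.com/openai/math.

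\bibitem{Ov} L. V. Ovsyannikov, A singular operator in a scale of Banach spaces,
Dokl. Akad. Nauk SSSR 163 (1965), 819--822.

\bibitem{SCC} H. Sun, W. Chen and Y. Chen, Variable-order fractional
differential operators in anomalous diffusion modeling, Phys. A 388 (2009),
4586--4592.

\bibitem{SU} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an
inverse boundary value problem, Ann. of Math. 125 (1987), 153--169.

\bibitem{Za} R. Zacher, Weak solutions of abstract evolutionary
integro-differential equations in Hilbert spaces, Funkcial. Ekvac. 52 (2009),
1--18.

\bibitem{ZCW} X. Zheng, J. Cheng and H. Wang, Uniqueness of determining the
variable fractional order in variable-order time-fractional diffusion equations,
Inverse Problems 35 (2019), 125002.

\end{thebibliography}

\end{document}
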